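\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Asm}{\mathsf{Asm}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Llin}{\mathcal L_{lin}}
\newcommand{\LPc}{\mathcal L_{Pc}}
\newcommand{\LB}{\mathcal L_{B}}
\newcommand{\BI}{\mathbf{BI}(-)^{\bullet}}
\newcommand{\BIILP}{\mathbf{BII}^{\times}\mathbf{LP}(-)^{\bullet}}
\newcommand{\BCI}{\mathbf{BCI}}
\newcommand{\BDI}{\mathbf{BDI}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lapp}{\triangleright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\lev}{lev}
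\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\fst}{fst}

\begin{document}

\title{Universality of Categorical Realizability for Closed Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Categorical realizability turns an applicative structure into a category with a closed structure, and it is known which combinators induce which kind of structure. We determine which individual categories are obtained in this way, as full subcategories with the same internal homs.

Let $\A$ be any nontrivial partial combinatory algebra, of cardinality $\kappa$. A Cartesian closed category with at most $\kappa$ maps embeds fully in the realizability topos on $\A$, preserving finite products and exponentials, if and only if each of its objects is initial or has a global point. It embeds in the modest sets on $\A$ if and only if it is moreover well-pointed. In particular, every countable simply typed lambda theory with inhabited types has a full and faithful model in the effective topos.

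The construction also works without structural rules. Modest sets on the bi-planar and the linear lambda calculus are universal for countable concrete closed multicategories and for the symmetric ones, respectively. In addition, we characterize the monoidal closed, monoidal bi-closed and symmetric monoidal closed categories with inhabited objects that embed, with their tensor products, in some category of assemblies.
\end{abstract}

\maketitle

\section{Introduction}

Kleene introduced \emph{realizability} to read proofs in arithmetic as computations \cite{kleene}. In its categorical form, it associates with an applicative structure $\A$ the category $\Asm(\A)$ of assemblies and the category $\Mod(\A)$ of modest sets. When $\A$ is a partial combinatory algebra (PCA), both lie in the realizability topos $\RT(\A)$, and the algebra of partial recursive application gives the effective topos \cite{hyland}. A main use of these categories is to model typed languages and logics.

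Their structure is governed by the combinators of $\A$. PCAs induce Cartesian closed categories (CCCs) \cite{longley}, and $\BCI$-algebras induce symmetric monoidal closed categories (SMCCs) \cite{lenisa}. Tomita \cite{tomita} extended this correspondence to closed multicategories, closed categories, monoidal closed categories and monoidal bi-closed categories, and proved converse statements. That paper ends by asking for a richer supply of models of non-commutative logics, and for what is needed to construct a given categorical structure by realizability.

These results tell us what \emph{kind} of category we get. An exact model of a particular language requires more: its category $\C$ should be a full subcategory of the model, with the same internal homs. This looks like a strong demand. An internal hom of assemblies contains every function that some untyped realizer computes, and realizers in a PCA have general recursion and may be able to inspect the code of their arguments. Exact models have therefore been obtained by fitting the algebra to the language \cite{btc,mrs,lenisa}.

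The aim of this paper is to show that for products and internal homs no such fitting is needed. Apart from size, the only obstructions concern global points. For instance, \emph{a countable CCC is a full sub-CCC of the effective topos, up to equivalence, if and only if each of its objects is initial or has a global point}. The same holds for every other nontrivial realizability topos.

In Section \ref{secback} we recall the basic notions. In Section \ref{secgen} we give the main construction. Points of $\C$ are realized by formal expressions over a supply of atoms, and an arbitrary element of $\A$ may serve as the body of an abstraction. We choose the meanings of the atoms generically, so that every realizer which respects these meanings computes a map of $\C$. One argument covers the planar, linear and Cartesian cases.

In Section \ref{secmod} we deduce the embedding theorems for modest sets. Tensor products behave differently from internal homs: the term algebras cannot preserve them in general, but an algebra built from $\C$ can. In Section \ref{secrt} we remove well-pointedness in the Cartesian case, by a second generic construction for the realizers of equalities. Table \ref{tab} summarizes the results.

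\begin{table}[h]
\caption{Conditions for a full embedding. In the first four rows $\C$ has at most as many maps as the algebra has elements. In the last row $\C$ is small and all its objects have points.}
\label{tab}
\centering\small
\begin{tabular}{|p{2.5cm}|p{3.1cm}|p{4.1cm}|c|}
\hline
Structure of $\C$ & Target & Necessary and sufficient condition & Result\\ \hline\hline
CCC & $\RT(\A)$, for any nontrivial PCA & each object is initial or has a point & \ref{thmrt}\\ \hline
CCC & $\Mod(\A)$, for any nontrivial PCA & the same, and well-pointed & \ref{corccc}\\ \hline
closed multicategory & $\Mod$ on the linear lambda calculus & concrete and symmetric & \ref{thmmod}\\ \hline
closed multicategory & $\Mod$ on the bi-planar lambda calculus & concrete & \ref{thmmod}\\ \hline
monoidal (bi-)closed, SMCC & $\Asm(\A)$, for some $\A$ in the matching class & $\C(I,-)$ is faithful and strong monoidal & \ref{thmten}\\ \hline
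\end{tabular}
\end{table}

Finally, Sections \ref{secrel} and \ref{seccon} discuss related work and remaining problems. We use the axiom of choice throughout.

\section{Background}\label{secback}

\subsection{Applicative structures and assemblies}

We follow \cite{longley,tomita}. An \emph{applicative structure} $\A$ is a set $|\A|$ with a partial binary operation, written by juxtaposition. A \emph{PCA} has the combinators $\mathbf S$ and $\mathbf K$, and hence an abstraction $\lambda^*x.M$ for all polynomials. It is \emph{nontrivial} if it has two elements, and then it is infinite. We also use the following classes of total structures.
\begin{itemize}
\item A \emph{$\BI$-algebra} has elements with $\mathbf Bxyz=x(yz)$ and $\mathbf Ix=x$, and for each $a$ an element with $a^\bullet x=xa$.
\item A \emph{$\BIILP$-algebra} further has elements with $\mathbf I^\times x\mathbf I=x$ and $\mathbf Lx(\mathbf Pyz)=xyz$.
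\item A \emph{bi-$\BDI$-algebra} has a second application $x\lapp f$, with the argument on the left. It has $\mathbf B$, $\mathbf I$, an element with $x\lapp(\mathbf Dyz)=(x\lapp y)z$, and for each $a$ an element with $a^\triangleleft x=x\lapp a$. It also has the mirror images of these four, for which the two applications exchange roles.
\item A \emph{$\BCI$-algebra} has $\mathbf B$, $\mathbf I$ and an element with $\mathbf Cxyz=xzy$.
\end{itemize}
Each class in this list contains the next.

\begin{exa}\label{exaterm}
\emph{Planar terms} are generated by the rules
\[
\frac{}{x\vdash x}\qquad
\frac{\Gamma\vdash M\quad\Delta\vdash N}{\Gamma,\Delta\vdash MN}\qquad
\frac{\Gamma,x\vdash M}{\Gamma\vdash\lambda x.M}
\]
where contexts are lists of distinct variables. For \emph{linear terms} we allow contexts to be permuted. For \emph{bi-planar terms} we instead add
\[
\frac{\Delta\vdash N\quad\Gamma\vdash M}{\Delta,\Gamma\vdash N\lapp M}\qquad
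\frac{x,\Gamma\vdash M}{\Gamma\vdash\lambda' x.M}
\]
and the $\beta$-rule $N\lapp\lambda'x.M\to M[N/x]$. Let $\size(M)$ be the number of applications in $M$. In all three calculi $\beta$-reduction is confluent, preserves contexts and decreases size.

Closed terms modulo $\beta$ give a $\BCI$-algebra $\Llin$ of linear terms, a bi-$\BDI$-algebra $\LB$ of bi-planar terms, and a $\BI$-algebra $\LPc$ of planar terms with one constant $\vdash c$.
\end{exa}

\begin{defi}
An \emph{assembly} $X$ is a set $|X|$ with a non-empty set $\|x\|\subseteq|\A|$ of \emph{realizers} for each $x\in|X|$. It is \emph{modest} if these sets are pairwise disjoint. A \emph{multimap} $X_1,\dots,X_n\to Y$ is a function $f:\prod_i|X_i|\to|Y|$ for which some $r$ satisfies $ra_1\cdots a_n\in\|f(\vec x)\|$ whenever $a_i\in\|x_i\|$ for all $i$.
\end{defi}

A multicategory $\C$ is \emph{closed} if it has objects $Y/X$ with evaluation maps inducing bijections $\C(\Gamma;Y/X)\cong\C(\Gamma,X;Y)$ \cite{manzyuk}. A \emph{left} internal hom $X\backslash Y$ is defined likewise by $\C(\Gamma;X\backslash Y)\cong\C(X,\Gamma;Y)$.

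\begin{prop}[\cite{longley,tomita}]
Let $\A$ be a PCA or a $\BI$-algebra.
\begin{enumerate}
\item $\Asm(\A)$ and $\Mod(\A)$ are closed multicategories. The elements of $Y/X$ are the maps $X\to Y$, with their realizers.
\item On a bi-$\BDI$-algebra they also have left internal homs. The object $X\backslash Y$ has the same elements as $Y/X$, and $r$ realizes $g$ when $a\lapp r\in\|g(x)\|$ for all $x$ and all $a\in\|x\|$.
\item On a $\BIILP$-algebra, $\Asm(\A)$ is monoidal closed, and its tensor product represents multimaps. Here $|X\otimes Y|=|X|\times|Y|$ with realizers $\mathbf Pab$, and the unit has one element, realized by $\mathbf I$.
\end{enumerate}
\end{prop}

\subsection{Concrete multicategories}

A \emph{point} of an object $X$ of a multicategory $\C$ is an element of $|X|:=\C(;X)$. We regard the sets $|X|$ as pairwise disjoint.

\begin{defi}
$\C$ is \emph{concrete} if each function
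\[
\textstyle\C(X_1,\dots,X_n;Y)\to\mathsf{Sets}(\prod_i|X_i|,|Y|)
\]
is injective, and is bijective when $\prod_i|X_i|$ is empty. We then identify multimaps with functions. A concrete multicategory is \emph{symmetric} if its multimaps are closed under permuting variables. It is \emph{Cartesian} if they are also closed under identifying variables and adding dummy variables.
\end{defi}

A CCC is a closed multicategory with $\C(X_1,\dots,X_n;Y)=\C(\prod_iX_i,Y)$. It is concrete exactly when it is well-pointed (that is, $\C(1,-)$ is faithful) and each object without points is initial. In that case it is Cartesian.

An \emph{embedding} is a fully faithful functor or multifunctor $F$. It is \emph{closed} if the comparison maps $F(Y/X)\to FY/FX$ are invertible. A \emph{CCC embedding} is an embedding that preserves finite products and exponentials.

\begin{lem}\label{lempoints}
A multifunctor between closed multicategories that is bijective on points and has invertible comparison maps is an embedding.
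\end{lem}

\begin{proof}
Its action on $\C(X_1,\dots,X_n;Y)$ corresponds, by currying, to its action on the points of $(\cdots(Y/X_n)\cdots)/X_1$.
\end{proof}

\subsection{Realizability toposes}\label{secbackrt}

Let $\A$ be a PCA. We need the following standard facts \cite{rr,oosten}. The topos $\RT(\A)$ contains $\Asm(\A)$ as a full sub-CCC. A predicate on an assembly $X$ is given by a family of subsets of $|\A|$ indexed by $|X|$, and first-order formulas whose quantifiers range over assemblies are interpreted by realizability. The \emph{partitioned} assemblies, in which each element has just one realizer, are projective and internally projective. Every object is a quotient of a partitioned assembly.

We say that an element is found \emph{uniformly} if a single element of $\A$ computes it from the given data.

\begin{defi}
A \emph{presentation} is a set $U\subseteq|\A|$ with sets $E(u,v)\subseteq|\A|$ for $u,v\in U$, such that we can uniformly find
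\begin{itemize}
\item an element of $E(u,u)$ from $u$;
\item an element of $E(v,u)$ from $u,v$ and an element of $E(u,v)$;
\item an element of $E(u,w)$ from $u,v,w$ and elements of $E(u,v)$ and $E(v,w)$.
\end{itemize}
Thus $E$ is an equivalence relation on the partitioned assembly $U$ with $\|u\|=\{u\}$. We write $[U,E]$ for the quotient in $\RT(\A)$. A \emph{tracking pair} from $(U,E)$ to $(U',E')$ is a pair $(r,s)$ such that $ru\in U'$ and $suvd\in E'(ru,rv)$ for all $u,v\in U$ and $d\in E(u,v)$. It induces a map $[U,E]\to[U',E']$.
\end{defi}

\begin{lem}\label{lempres}\hfill
\begin{enumerate}
\item The points of $[U,E]$ are the classes of $U$ under the relation $E(u,v)\neq\emptyset$.
\item Products are presented componentwise. The exponential $[U',E']^{[U,E]}$ is presented by the set of tracking pairs, where $t$ relates $(r,s)$ to $(r',s')$ when $tu\in E'(ru,r'u)$ for all $u\in U$. Evaluation sends $(r,s)$ and $u$ to $ru$.
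\item The map induced by $(r,s)$ is monic if from $u,v$ and an element of $E'(ru,rv)$ we uniformly find an element of $E(u,v)$. It is epic if from $u'\in U'$ we uniformly find $u\in U$ and an element of $E'(ru,u')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $1$ is projective. Part (3) is the realizability reading of injectivity and surjectivity. Quotients commute with finite products. Since $U$ is internally projective, $U'^{\,U}\to[U',E']^U$ is epic. Hence the exponential is the quotient of
\[
\{f\in U'^{\,U}\mid\forall u,v.\ E(u,v)\Rightarrow E'(fu,fv)\}
\]
by the relation $\forall u.\,E'(fu,gu)$. This object is covered by the set of pairs $(r,s)$ in which $r$ realizes $f$ and $s$ realizes the displayed condition. These are the tracking pairs.
\end{proof}

\section{Constructing generic realizers}\label{secgen}

In this section $\kappa$ is the cardinality of $\A$, and $\C$ is a concrete closed multicategory with at most $\kappa$ multimaps. We are in one of three cases.
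\begin{itemize}
\item \emph{Planar case}: $\A$ is $\LPc$ or $\LB$.
\item \emph{Linear case}: $\A$ is $\Llin$, and $\C$ is symmetric.
\item \emph{Cartesian case}: $\A$ is a nontrivial PCA, and $\C$ is Cartesian.
\end{itemize}
A set is \emph{negligible} if it has fewer than $\kappa$ elements, and ``almost all'' means ``all outside a negligible set.'' We do not assume that $\kappa$ is regular.

\subsection{Names and shapes}

First we fix a total injective operation $\tup{a,b}$, computed by an element of $\A$, and a set $K\subseteq|\A|$ of $\kappa$ \emph{names}, none of which is a pair $\tup{a,b}$.
\begin{itemize}
\item In the planar case, let $c$ be the constant of $\LPc$, or the term $\lambda'x.x$ of $\LB$. In both calculi $cM$ is not a redex. Put $\tup{a,b}:=cab$. The names are $k_n:=c\,\mathbf I\,\mathbf I\,(\lambda x_0\dots x_n.x_0\cdots x_n)$ for $n\geq3$.
\item In the linear case, put $\tup{a,b}:=\lambda s.sab$. The names are the B\"ohm permutators $k_n:=\lambda y_1\dots y_ns.sy_1\cdots y_n$ for $n\geq3$.
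\item In the Cartesian case, let $[-,-]$ be the usual pairing. Put $\tup{a,b}:=[\mathsf{true},[a,b]]$. The names are the elements $[\mathsf{false},a]$.
\end{itemize}
We write $\tup{k,a_1,\dots,a_n}$ for $\tup{\cdots\tup{\tup{k,a_1},a_2}\cdots,a_n}$, which is $k$ when $n=0$. If $k$ is a name, this element determines $k$, $n$ and all the $a_i$.

The next notion records how an element uses certain names.

\begin{defi}
Let $S\subseteq K$ be finite and let $w$ be a list of distinct elements of $S$. In the planar and linear cases, $a$ has \emph{shape} $(S,w)$ if $a=M[w/\vec z\,]$ for a normal term $\vec z\vdash M$ such that $\size(M)<n$ for all $k_n\in S$. In the Cartesian case, $a$ has shape $(S,w)$ whenever $w$ lists all of $S$.
\end{defi}

Every element has the shape $(\emptyset,())$.

\begin{lem}\label{lemshape}\hfill
\begin{enumerate}
\item In the planar and linear cases, suppose that a name $k$ has shape $(S,w)$. Then $w=(k)$ if $k\in S$, and $w$ is empty otherwise.
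\item If $\tup{a,b}$ has shape $(S,w)$, then $a$ and $b$ have shapes $(S,u)$ and $(S,v)$. Here $uv=w$ in the planar case, $uv$ is a permutation of $w$ in the linear case, and $u=v=w$ in the Cartesian case.
\item If $k\in K\setminus S$ and $\tup{k,r}$ has shape $(S,w)$, then for almost all $m\in K$ the element $rm$, if defined, has shape $(S\cup\{m\},wm)$. In $\LB$, likewise, $m\lapp r$ has shape $(S\cup\{m\},mw)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Cartesian case is immediate. Otherwise let $M$ be as in the definition of shape. We claim two things. If $M[w/\vec z\,]$ is a name $k$, then $w$ is empty or $w=(k)$. If it is a pair, then $M$ has the form $cM_1M_2$ in the planar case and $\lambda s.sM_1M_2$ in the linear case.

In the planar case names are normal and are not abstractions, so $M[w/\vec z\,]$ is already normal. No name is a proper subterm of a name, which gives the first claim. No name has the form $ca$ or $cab$ or occurs in $c$, which gives the second.

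In the linear case, a variable $z$ that is replaced by $k_n$ has $l<n$ arguments in $M$. So the normal form of $M[w/\vec z\,]$ is obtained by replacing each maximal application $zN_1\cdots N_l$, recursively, with
\[
\lambda y_{l+1}\dots y_ns.\,sN_1\cdots N_ly_{l+1}\cdots y_n.
\]
If the head variable of $M$ is free, the head of the result has at least three arguments, so the result is not a pair. If it is bound, the outer abstractions and the number of arguments of the head are unchanged. This gives the second claim. A name has no abstraction inside the arguments of its head. So if the result is a name $k$, only the head variable of $M$ can be free. If it is free, counting arguments gives $w=(k)$.

Now (2) follows from the second claim. For (1), if $w$ is empty then $M$ is the normal form of $k$, and $k\notin S$ because $\size(k_n)\geq n$. For (3), the term $M_1$ is closed by (1), so $r=M_2[w/\vec z\,]$. The normal forms of $M_2z$ and $z\lapp M_2$ are smaller than $M$. Hence every $m=k_n\notin S$ with $n\geq\size(M)$ will do.
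\end{proof}

\subsection{Values and realizers}

Let $\Sigma$ be a set of multimaps of $\C$. Let $H$ be the set of triples $h=(X,Y,Z)$ with $Z=Y/X$, and for such $h$ write $r*a:=ra$. When $\A=\LB$, we also put in $H$ a separate triple $(X,Y,X\backslash Y)$ whenever the left internal hom exists, and for it we write $r*a:=a\lapp r$. In both cases we identify $|Z|$ with $\C(X;Y)$.

We choose the following names, all distinct:
\begin{itemize}
\item a \emph{tag} $\tau_f$ for each $f\in\Sigma$ and a tag $\tau_h$ for each $h\in H$;
\item a set $K_X$ of $\kappa$ \emph{atoms of sort $X$}, for each object $X$ that has a point.
\end{itemize}
For the other objects $K_X:=\emptyset$. A \emph{valuation} is a partial function $\rho$ on atoms that sends $K_X$ into $|X|$. We write $\rho[m\mapsto x]$ for $\rho$ with its value at $m$ set to $x$.

\begin{defi}
The relations $a\Downarrow_\rho x$, read ``$a$ has the \emph{value} $x$,'' are generated by the following rules, simultaneously for all $\rho$.
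\begin{itemize}
\item[(V1)] If $m\in\dom\rho$, then $m\Downarrow_\rho\rho(m)$.
\item[(V2)] If $f:X_1,\dots,X_n\to Y$ is in $\Sigma$ and $a_i\Downarrow_\rho x_i\in|X_i|$ for all $i$, then $\tup{\tau_f,a_1,\dots,a_n}\Downarrow_\rho f(\vec x)$.
\item[(V3)] Let $h=(X,Y,Z)\in H$ and $g\in|Z|$. Suppose that almost all $m\in K_X$ satisfy $r*m\Downarrow_{\rho[m\mapsto x]}g(x)$ for all $x\in|X|$. Then $\tup{\tau_h,r}\Downarrow_\rho g$.
\end{itemize}
The relation $a\Vdash_\rho x$, read ``$a$ \emph{realizes} $x$,'' is generated by (V1) and (V2) with $\Vdash$ in place of $\Downarrow$, together with the following rule.
\begin{itemize}
\item[(R3)] If $\tup{\tau_h,r}\Downarrow_\rho g$ and $r*m\Vdash_\rho g(\rho(m))$ for every $m\in K_X\cap\dom\rho$, then $\tup{\tau_h,r}\Vdash_\rho g$.
\end{itemize}
A premise about $r*m$ includes the requirement that $r*m$ is defined.
\end{defi}

Derivations are well-founded trees, so they have ordinal heights. The element $a$ determines which rule comes last. The two relations have different purposes. We will argue by induction on derivations of values, while (R3) lets us make a failure permanent by deciding finitely many atoms.

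\begin{lem}\label{lembasic}\hfill
\begin{enumerate}
\item If $a\Downarrow_\rho x$ and $\rho\subseteq\rho'$, then $a\Downarrow_{\rho'}x$.
\item If $a\Downarrow_\rho x$ and $a\Downarrow_\rho x'$, then $x=x'$.
\item If $a\Vdash_\rho x$, then $a\Downarrow_\rho x$.
\end{enumerate}
\end{lem}

\begin{proof}
All three are inductions on derivations. For (V3) in (2), let $g$ and $g'$ be the two values. If $X$ has a point, some atom lies outside both exceptional sets, and the induction hypothesis gives $g(x)=g'(x)$ for all $x$. If $X$ has no point, this holds vacuously. Hence $g=g'$ by concreteness.
\end{proof}

\subsection{Generic valuations}

A \emph{condition} $p=(p^+,p^-)$ consists of a valuation $p^+$ with negligible domain and a negligible set $p^-$ of atoms outside $\dom p^+$. The remaining atoms are \emph{fresh}. A valuation $\rho$ \emph{obeys} $p$ if $p^+\subseteq\rho$ and $\dom\rho\cap p^-=\emptyset$. A \emph{finite extension} of $p$ adds finitely many fresh atoms to $\dom p^+$ or to $p^-$.

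\begin{defi}
Let $S$ be a finite set of atoms fresh for $p$. An element $a$ is \emph{$(p,S,Y)$-viable} if every finite extension $q$ of $p$ with $S\subseteq\dom q^+$ is obeyed by some valuation under which $a$ realizes a point of $Y$.
\end{defi}

The next lemma is the main step. For a list $w$ of atoms, $\C(w;Y)$ denotes the set of multimaps from the list of their sorts to $Y$.

\begin{lem}\label{lemmain}
Suppose that $a$ is $(p,S,Y)$-viable and has shape $(S,w)$. Then there is $\varphi\in\C(w;Y)$ such that
\[
a\Downarrow_{p^+\cup\sigma}\varphi(\sigma(w))
\]
for every valuation $\sigma$ with domain $S$.
\end{lem}

\begin{proof}
By viability, $a$ has a value under some valuation. Let the \emph{rank} of $a$ be the least height of a derivation of $a\Downarrow_\rho x$, over all $\rho$ and $x$. We use induction on the rank, for all $S$, $w$ and $Y$ at once.

\emph{Case 1: $a$ is an atom.} Its sort is $Y$. It lies in $S\cup\dom p^+$, since otherwise an extension $q$ with $a\in q^-$ contradicts viability. In the planar and linear cases we apply Lemma \ref{lemshape}(1). If $a\in S$, then $w=(a)$ and $\varphi$ is the identity. If not, then $w$ is empty and $\varphi$ is the point $p^+(a)$. In the Cartesian case $\varphi$ is a projection or a constant function.

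\emph{Case 2: $a=\tup{\tau_f,a_1,\dots,a_n}$ with $f:X_1,\dots,X_n\to Y$.} Each $a_i$ has smaller rank and is $(p,S,X_i)$-viable. Repeated use of Lemma \ref{lemshape}(2) gives shapes $(S,w_i)$ for the $a_i$, and the induction hypothesis gives $\varphi_i\in\C(w_i;X_i)$. In the planar and linear cases the tag receives the empty list, as $\tau_f\notin S$. We take $\varphi:=f\circ(\varphi_1,\dots,\varphi_n)$ in the planar case. In the linear case we permute the variables of this composite. In the Cartesian case we take $\vec x\mapsto f(\varphi_1(\vec x),\dots,\varphi_n(\vec x))$.

\emph{Case 3: $a=\tup{\tau_h,r}$ with $h=(X,Y',Y)$.} We treat $Y=Y'/X$. For a left internal hom, put the new variable first instead of last. If $X$ has no point, the empty function belongs to $\C(w,X;Y')$. Its transpose is the required $\varphi$, because (V3) has no premises.

Suppose that $X$ has a point. For almost all $m\in K_X$, the atom $m$ is fresh and outside $S$, and $r*m$ is defined, has smaller rank than $a$, and has shape $(S\cup\{m\},wm)$. Call these atoms good. For good $m$, the element $r*m$ is $(p,S\cup\{m\},Y')$-viable, since by (R3) it realizes a point of $Y'$ whenever $a$ realizes a point and $m$ has a value. So there is $\varphi_m\in\C(w,X;Y')$ with
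\begin{equation}\label{eqm}
r*m\Downarrow_{(p^+\cup\sigma)[m\mapsto x]}\varphi_m(\sigma(w),x)\qquad\text{for all $\sigma$ and $x$.}
\end{equation}

We show that $\varphi_m$ does not depend on $m$. Take distinct good atoms $m,m'$ and any $\sigma$ and $x$. Extend $p$ by $\sigma$, $m\mapsto x$ and $m'\mapsto x$. By viability, some $\rho$ obeying this extension has $a\Vdash_\rho g$ for some $g$. By (R3), both $r*m$ and $r*m'$ realize $g(x)$ under $\rho$. Now (\ref{eqm}) and Lemma \ref{lembasic} give
\[
\varphi_m(\sigma(w),x)=g(x)=\varphi_{m'}(\sigma(w),x).
\]
Hence $\varphi_m=\varphi_{m'}$. Let $\varphi\in\C(w;Y)$ be the transpose of this common multimap. Then (\ref{eqm}) and (V3) give the conclusion.
\end{proof}

\begin{lem}\label{lemthree}
Let $p$ be a condition, $h=(X,Y,Z)\in H$ and $r\in|\A|$. At least one of the following holds.
\begin{itemize}
\item[(a)] There are a finite extension $q$ of $p$ and $m\in K_X\cap\dom q^+$ such that $r*m$ is undefined, or realizes no point of $Y$ under any valuation obeying $q$.
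\item[(b)] There are distinct fresh $m,m'\in K_X$, a point $x\in|X|$ and points $y\neq y'$ such that $r*m\Downarrow_{p^+[m\mapsto x]}y$ and $r*m'\Downarrow_{p^+[m'\mapsto x]}y'$.
\item[(c)] $\tup{\tau_h,r}\Downarrow_{p^+}g$ for some $g\in|Z|$.
\end{itemize}
\end{lem}

\begin{proof}
If $X$ has no point, (c) holds by concreteness. Otherwise suppose that (a) fails. Then $r*m$ is $(p,\{m\},Y)$-viable for every fresh $m\in K_X$. By Lemma \ref{lemshape}(3) it has shape $(\{m\},(m))$ for almost all $m$. For these $m$, Lemma \ref{lemmain} gives $\varphi_m\in\C(X;Y)$ with $r*m\Downarrow_{p^+[m\mapsto x]}\varphi_m(x)$ for all $x$. If (b) fails too, these maps coincide, and (V3) gives (c).
\end{proof}

In Section \ref{secrt} we need one valuation to be generic for many multicategories at once, so we state the result for a family. Suppose we have at most $\kappa$ multicategories $\C_\alpha$ as above, with the same objects and the same atoms. Write $|X|_\alpha$ for the set of points of $X$ in $\C_\alpha$. Suppose also that we have sets $D_X$ with at most $\kappa$ elements and surjections $\theta_\alpha:D_X\to|X|_\alpha$. For a single multicategory, one takes $D_X=|X|$.

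\begin{prop}\label{propgen}
There is a partial function $\rho$ on atoms, sending $K_X$ into $D_X$, with the following properties. We call the atoms in its domain \emph{live}.
\begin{enumerate}
\item Each element of $D_X$ is the image of $\kappa$ atoms.
\item Fix $\alpha$, $h=(X,Y,Z)$ and $r$. Suppose that for each live $m\in K_X$, the element $r*m$ realizes under $\theta_\alpha\rho$ a point $y_m\in|Y|_\alpha$ that depends only on $\rho(m)$. Then $\tup{\tau_h,r}$ realizes under $\theta_\alpha\rho$ a point $g\in|Z|_\alpha$, and $y_m=g(\theta_\alpha\rho(m))$ for all live $m\in K_X$.
\end{enumerate}
\end{prop}

\begin{proof}
We build an increasing chain of conditions with values in the sets $D_X$, starting from the empty condition and taking unions at limit stages. List in order type $\kappa$ all triples $(\alpha,h,r)$ and all elements of the sets $D_X$, each of the latter $\kappa$ times. Let $p$ be the current condition.
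\begin{itemize}
\item At an entry $d\in D_X$, give the value $d$ to a fresh atom of sort $X$.
\item At an entry $(\alpha,h,r)$, apply Lemma \ref{lemthree} in $\C_\alpha$ to $(\theta_\alpha p^+,p^-)$. If (a) holds, lift $q$ along $\theta_\alpha$ to a finite extension of $p$. Otherwise, if (b) holds, choose $d$ with $\theta_\alpha d=x$ and give the value $d$ to both $m$ and $m'$. Otherwise do nothing.
\end{itemize}
Each step decides finitely many atoms, so fewer than $\kappa$ atoms have been decided before any stage. Let $\rho$ be the union of the positive parts. It obeys every condition of the chain, and (1) holds.

Assume the hypothesis of (2). At the entry $(\alpha,h,r)$ we cannot have acted on (a), and by Lemma \ref{lembasic} we cannot have acted on (b). So (c) held, and $\tup{\tau_h,r}\Downarrow_{\theta_\alpha\rho}g$ for some $g$. Given $d\in D_X$, by (1) there is an atom $m$ with $\rho(m)=d$ outside the exceptional set of this instance of (V3). Then $r*m\Downarrow_{\theta_\alpha\rho}g(\theta_\alpha d)$, and so $y_m=g(\theta_\alpha d)$. By hypothesis this equation holds for every atom with value $d$. Thus (R3) applies.
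\end{proof}

\section{Closed structures in categories of modest sets}\label{secmod}

\subsection{Closed multicategories and Cartesian closed categories}

\begin{thm}\label{thmmod}
Let $\A$ be $\LPc$ or $\LB$ (respectively $\Llin$; respectively any nontrivial PCA), and let $\kappa$ be its cardinality. For a closed multicategory $\C$ with at most $\kappa$ multimaps, the following are equivalent.
\begin{enumerate}
\item $\C$ has a closed embedding in $\Mod(\A)$.
\item $\C$ has an embedding in the assemblies on some $\BI$-algebra (respectively $\BCI$-algebra; respectively PCA).
\item $\C$ is concrete (respectively concrete and symmetric; respectively concrete and Cartesian).
\end{enumerate}
For $\A=\LB$, the embedding in (1) can be chosen to preserve also all left internal homs that exist in $\C$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assemblies on an algebra of the stated class have the properties in (3), and full sub-multicategories inherit them. So (2) implies (3).

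Assume (3). Let $\Sigma$ consist of all multimaps, and apply Proposition \ref{propgen} to $\C$ alone.
\begin{itemize}
\item Define $FX$ by $|FX|:=|X|$ and $\|x\|:=\{a\mid a\Vdash_\rho x\}$. This set contains $\tau_x$, and $FX$ is modest by Lemma \ref{lembasic}.
\item For a multimap $f$, let $Ff$ be the same function. It is realized by $\lambda^*a_1\dots a_n.\tup{\tau_f,a_1,\dots,a_n}$. This abstraction exists in all three cases, since the variables occur once each and in order.
\item Let $h=(X,Y,Z)\in H$, and let $r$ realize an element $f$ of the corresponding internal hom of $FX$ and $FY$. For each live $m\in K_X$, the element $r*m$ realizes $f(\rho(m))$. By Proposition \ref{propgen}, $\tup{\tau_h,r}$ realizes a point $g\in|Z|$ that agrees with $f$ on all of $|X|$. Hence the comparison map out of $FZ$ is bijective, and $\lambda^*r.\tup{\tau_h,r}$ realizes its inverse.
\end{itemize}
By Lemma \ref{lempoints}, $F$ is a closed embedding.
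\end{proof}

\begin{cor}\label{corccc}
Let $\A$ be a nontrivial PCA of cardinality $\kappa$. A CCC with at most $\kappa$ maps has a CCC embedding in $\Mod(\A)$ if and only if it is well-pointed and each of its objects is initial or has a point.
\end{cor}

\begin{proof}
The condition says that the associated multicategory is concrete. The embedding $F$ above preserves finite products, because $F1$ has one element and both the projections and the pairing $X,Y\to X\times Y$ are realized.
\end{proof}

\begin{exa}
Take a countable Henkin model of the simply typed lambda calculus, with non-empty types. Finite products of its types, with the functions present in the model, form a well-pointed CCC. Hence the model is isomorphic to the full hierarchy of function spaces over suitable partial equivalence relations on $\mathbb N$. For example, this applies to any countable elementary substructure of the full set-theoretic type hierarchy over $\mathbb N$.
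\end{exa}

\subsection{Monoidal closed categories}

A monoidal closed category is a closed multicategory, so Theorem \ref{thmmod} applies to it. The resulting functor is lax monoidal. On the term algebras we cannot make it strong monoidal in general.

\begin{exa}
Let $\C$ be a CCC with an object $X$ that has infinitely many points. Suppose that $F$ is a strong monoidal embedding of $\C$ in the assemblies on $\Llin$ or $\LB$, with $FX$ modest. Let $r$ realize the diagonal $FX\to FX\otimes FX$, and let $\mu(x)$ be the least size of a realizer of $x$. A realizer of $(x,x)$ contains two disjoint realizers of $x$. Reduction decreases size, so $2\mu(x)\leq\size(r)+1+\mu(x)$. Thus $\mu$ is bounded. There are only finitely many closed terms of bounded size, which contradicts modesty.
\end{exa}

If the algebra may depend on $\C$, we again obtain an exact answer. We say that $\C(I,-)$ is \emph{strong monoidal} if $I$ has exactly one point $\ast$ and the canonical functions $|X|\times|Y|\to|X\otimes Y|$ are bijective.

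\begin{thm}\label{thmten}
Let $\C$ be a small monoidal closed category (respectively monoidal bi-closed category; respectively SMCC) in which every object has a point. The following are equivalent.
\begin{enumerate}
\item For some $\BIILP$-algebra (respectively bi-$\BDI$-algebra; respectively $\BCI$-algebra) $\A$, there is an embedding $\C\to\Asm(\A)$ that preserves all this structure.
\item $\C(I,-)$ is faithful and strong monoidal.
\end{enumerate}
The embedding can be chosen to take values in modest sets.
\end{thm}

\begin{proof}
$\Asm(\A)$ satisfies (2), so (1) implies (2). Assume (2). We construct a bi-$\BDI$-algebra, which covers the first two cases. For an SMCC, use linear terms, read $\lambda'$ as $\lambda$, omit $\lapp$, and interpret permutations of contexts by the symmetry. The same construction then gives a $\BCI$-algebra. Let $H$ be the set of internal homs to be preserved, with $r*a$ as before.

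\emph{The algebra.} Extend bi-planar terms with a binary former $M\otimes N$, which concatenates contexts. Add a constant for each point of $\C$. Add also the following \emph{operator} constants: $\bar f$ for each map $f$, $\mathsf{split}_{X,Y}$, $\mathsf{drop}$, and $\mathsf{quote}_h$ for $h\in H$. The \emph{weight} of a term counts $1$ for each application, abstraction or $\otimes$, and $3$ for each operator. Variables and points count $0$. A term is \emph{simple} if it is a variable, a constant or an abstraction.

For closed $M$ we define $\eval(M)$ by recursion on weight. If $M$ is simple, then $\eval(M):=M$. Otherwise $\eval(M)$ will be either an error $\bot$ or a closed simple term of smaller weight. Write $M=M_1\circ M_2$, where $\circ$ is one of the three binary formers. If $M_1$ or $M_2$ is not simple, put $\eval(M):=\eval(\eval(M_1)\circ\eval(M_2))$, which is $\bot$ if either inner result is. If both are simple, use the following clauses, where $x$ and $y$ are points of the appropriate objects:
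\begin{align*}
(\lambda z.N)\,a&\mapsto\eval(N[a/z]), & a\lapp\lambda'z.N&\mapsto\eval(N[a/z]),\\
\bar f\,x&\mapsto f(x), & x\otimes y&\mapsto(x,y)\in|X\otimes Y|,\\
\mathsf{split}_{X,Y}\,(x,y)&\mapsto\lambda's.sxy, & \mathsf{drop}\,{\ast}&\mapsto\lambda z.z.
\end{align*}
For $h=(X,Y,Z)$, let $\mathsf{quote}_h\,a\mapsto g$ if $g\in|Z|$ and $\eval(a*x)=g(x)$ for all $x\in|X|$. Such a $g$ is unique by faithfulness. In every remaining case the result is $\bot$.

Let $\A$ consist of the closed simple terms and $\bot$. The two applications are given by $\eval$, with $\bot$ absorbing. The combinators are the usual closed terms, and $\bot^\triangleleft$ and its mirror image are $\bot$. Their equations follow from the $\beta$-clauses if no argument is $\bot$. If some argument is $\bot$, both sides are $\bot$, since every argument occurs on both sides.

\emph{Evaluation is uniform in the points.} Let $z_1,\dots,z_n\vdash M$, and fix objects $X_1,\dots,X_n$. We claim that either $\eval(M[\vec x])=\bot$ for all $\vec x\in\prod_i|X_i|$, or there are a simple term $z'_1,\dots,z'_k\vdash N$ and a map $\varphi:\bigotimes_iX_i\to\bigotimes_jX'_j$ such that
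\[
\eval(M[\vec x])=N[\varphi(\vec x)]\qquad\text{for all $\vec x$.}
\]
We use induction on weight. If $M$ is simple, take the identity. Suppose $M=M_1\circ M_2$, where $M_1$ or $M_2$ is not simple. Apply the induction hypothesis to both. Unless one of them always gives $\bot$, we obtain $N_1,\varphi_1$ and $N_2,\varphi_2$. The term $N_1\circ N_2$ has smaller weight than $M$. Apply the induction hypothesis to it and precompose with $\varphi_1\otimes\varphi_2$.

Now let $M_1$ and $M_2$ be simple. Except for $\mathsf{quote}_h$, the clause that applies depends only on $M$ and the objects $X_i$. For a $\beta$-clause we apply the induction hypothesis to the contractum. For $\bar f$, $\otimes$, $\mathsf{split}$ and $\mathsf{drop}$, each argument is a variable or a point. We take $N$ to be $z'$, $z'$, $\lambda's.sz'_1z'_2$ and $\lambda z.z$ respectively. The map $\varphi$ is a tensor product of identities and points, followed by $f$ in the first case.

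For $\mathsf{quote}_h\,M_2$, apply the induction hypothesis to $M_2*z$, where $z$ ranges over $|X|$. If the result is always $\bot$ or is never a point of $Y$, then $M$ always gives $\bot$. Otherwise the resulting simple term is a variable or a point of sort $Y$. Then $\eval(M_2[\vec x]*x)$ is computed from $\vec x$ and $x$ by a map of $\C$ into $Y$. We take its transpose as $\varphi$ and a variable as $N$. This proves the claim.

\emph{The embedding.} Put $|FX|:=|X|$ and $\|x\|:=\{x\}$.
\begin{itemize}
\item A map $f:X_1\otimes\dots\otimes X_n\to Y$ with $n\geq1$ is realized, as a multimap, by $\lambda a_1\dots a_n.\bar f(a_1\otimes\dots\otimes a_n)$.
\item Take $\mathbf P:=\lambda pq.\lambda's.spq$. The inverses of the canonical maps $FX\otimes FY\to F(X\otimes Y)$ and $I\to FI$ are realized by $\mathsf{split}_{X,Y}$ and $\mathsf{drop}$.
\item Let $r$ realize an element $g$ of an internal hom of $FX$ and $FY$. The claim, applied to $r*z$, shows that $g$ is a map of $\C$. So $\mathsf{quote}_h$ realizes the inverse of the comparison map.
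\end{itemize}
The coherence diagrams commute because they commute on underlying sets. By Lemma \ref{lempoints}, $F$ is an embedding.
\end{proof}

\section{Cartesian closed categories in realizability toposes}\label{secrt}

Categories of assemblies are well-pointed, whereas term categories and intensional models usually are not. In the realizability topos this restriction disappears.

\begin{thm}\label{thmrt}
Let $\A$ be a nontrivial PCA of cardinality $\kappa$. A CCC $\C$ with at most $\kappa$ maps has a CCC embedding in $\RT(\A)$ if and only if each of its objects is initial or has a point. The embedding can be chosen to take values in quotients of modest sets.
\end{thm}

The condition is necessary. An object of $\RT(\A)$ without points is covered by an empty assembly, so it is initial, and embeddings reflect initial objects. In the rest of this section we assume the condition and construct the embedding.

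The idea is as follows. Adjoining indeterminates makes $\C$ well-pointed, but adds new points. We remove these points by substituting for the indeterminates gradually. A realizer of an equality will carry permission to substitute up to some level below $\kappa$. Each single equality of points gets such a permission, but no element of $\A$ can produce permissions of unbounded level as the atoms vary. So distinct maps stay distinct, even if they agree on all global points.

\subsection{Indeterminates and levels}

For each object $X$ with a point, fix a point $o_X$ and indeterminates $\xi_{X,\gamma}:1\to X$ for $\gamma<\kappa$. For $\alpha<\kappa$, let $\C_\alpha$ be the polynomial CCC obtained by adjoining all $\xi_{X,\gamma}$ with $\gamma\geq\alpha$ \cite{ls}. Explicitly, a map $X\to Y$ of $\C_\alpha$ is a map $\Gamma\times X\to Y$ of $\C$, where $\Gamma$ is the product of the sorts of finitely many of these indeterminates, taken modulo adding unused indeterminates.

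The sorts of indeterminates have points, so adding unused ones identifies no maps. Thus $\C\subseteq\C_\alpha\subseteq\C_0$. Substituting $o_X$ for $\xi_{X,\gamma}$ whenever $\gamma<\alpha$ gives a retraction $\theta_\alpha:\C_0\to\C_\alpha$. It strictly preserves the CCC structure, and $\theta_\alpha\theta_\beta=\theta_\alpha$ for $\beta\leq\alpha$.

Each $\C_\alpha$ is concrete. If $X$ has a point in $\C$, distinct maps out of $X$ differ at an indeterminate that occurs in neither. If not, then every $\Gamma\times X$ is initial in $\C$, so $X$ is initial in $\C_\alpha$. It still has no point there, as we see by substituting for all indeterminates.

We use the same atoms and tags for all $\C_\alpha$, with $\Sigma$ the set of multimaps of $\C$. Apply Proposition \ref{propgen} with $D_X=|X|_0$ to obtain $\rho$. Write $a\Vdash_\alpha x$ if $a$ realizes $x$ in $\C_\alpha$ under $\theta_\alpha\rho$. We call $\alpha$ the \emph{level}.

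\begin{lem}\label{lempersist}
If $\beta\leq\alpha$ and $a\Vdash_\beta x$, then $a\Vdash_\alpha\theta_\alpha x$.
\end{lem}

\begin{proof}
For every valuation $\sigma$ in $\C_\beta$, we show by induction that $a\Downarrow_\sigma x$ implies $a\Downarrow_{\theta_\alpha\sigma}\theta_\alpha x$. The rules (V1) and (V2) are clear. In (V3) we use the premises for $x\in|X|_\alpha\subseteq|X|_\beta$, for which $\theta_\alpha x=x$ and $\theta_\alpha(g(x))=(\theta_\alpha g)(x)$. A second induction, on the derivation of $a\Vdash_\beta x$, gives the lemma.
\end{proof}

Write $a\equiv_\alpha b$ if $a$ and $b$ realize the same point at level $\alpha$. By Lemmas \ref{lembasic} and \ref{lempersist}, these are partial equivalence relations that increase with $\alpha$.

For each $x\in|X|_0$ fix a live atom $m_x$ with $\rho(m_x)=x$. If $a$ realizes a point at some level, take the least such level and the point $x$ realized there, and put $\nu(a):=m_x$. We use two properties of this function, which need not be computable.
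\begin{itemize}
\item[(N1)] If $a\equiv_\alpha a$, then $a\equiv_\alpha\nu(a)$.
\item[(N2)] For a live atom $m$, the atom $\nu(m)$ depends only on $\rho(m)$.
\end{itemize}

\subsection{Certificates}

Choose distinct names $j_\vee$, $j_\nu$ and $j_X$ for each object $X$. We define a directed graph on $|\A|$ with the following edges:
\begin{itemize}
\item from $d\vee e:=\tup{j_\vee,d,e}$ to $d$ and to $e$;
\item from $\tup{j_X,t}$ to $tm$, for each live $m\in K_X$ for which $tm$ is defined;
\item from $\tup{j_\nu,a,t}$ to $t\,\nu(a)$, if this is defined.
\end{itemize}

\begin{lem}\label{lemcert}
There are a set $W\subseteq|\A|$ of \emph{certificates} and a surjection $\lev:W\to\kappa$ with the following property. If $e$ has one of the three forms above and all its successors lie in $W$, then $e\in W$ and $\lev(e)\geq\lev(d)$ for every successor $d$ of $e$.
\end{lem}

\begin{proof}
Let $N(e)$ be the set of names reachable from $e$ by paths of length at least $0$. Enumerate $|\A|$ as $(a_\gamma)_{\gamma<\kappa}$. We choose distinct names $l_\gamma$ by recursion, and forbid some other names. At stage $\gamma$, if $N(a_\gamma)$ has an element outside $\{l_\delta\mid\delta<\gamma\}$, we forbid one such element. Then we choose a new name $l_\gamma$ that is not forbidden. This is possible because fewer than $\kappa$ names have been used.

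Let $L:=\{l_\gamma\mid\gamma<\kappa\}$, and put
\[
W:=\{e\mid N(e)\subseteq L\},\qquad\lev(e):=\sup\{\delta\mid l_\delta\in N(e)\}.
\]
No forbidden name lies in $L$. So if $a_\gamma\in W$, nothing was forbidden at stage $\gamma$, and $\lev(a_\gamma)\leq\gamma<\kappa$. Names have no successors, so $\lev(l_\gamma)=\gamma$. An element $e$ of one of the three forms is not a name, so $N(e)$ is the union of the sets $N(d)$ over its successors $d$.
\end{proof}

\subsection{The embedding}

For each object $X$ define
\begin{align*}
U_X&:=\{\tup{a,e}\mid e\in W\text{ and $a$ realizes a point of $X$ at level }\lev(e)\},\\
E_X(\tup{a,e},\tup{b,e'})&:=\{d\in W\mid a\equiv_{\lev(d)}b\}.
\end{align*}
This is a presentation. Reflexivity is witnessed by $e$, symmetry by the given certificate, and transitivity by $\vee$. Put $GX:=[U_X,E_X]$.

For a map $f:X\to Y$, let $Gf$ be induced by $\tup{a,e}\mapsto\tup{\tup{\tau_f,a},e}$, leaving the certificates of equalities unchanged. The functor laws are witnessed by $e$. Fix a certificate $e_0$ of level $0$ and write $\hat m:=\tup{m,e_0}$. Then $\hat m\in U_X$ for each live $m\in K_X$. We write $\fst\tup{a,e}:=a$.

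\begin{proof}[Proof of Theorem \ref{thmrt}]
We show that $G$ preserves finite products, is bijective on points, and preserves exponentials. It is then an embedding by Lemma \ref{lempoints}.

\emph{Products.} The set $U_1$ is non-empty, and $e\vee e'$ relates any two of its elements $\tup{a,e}$ and $\tup{b,e'}$. So $G1$ is terminal. Let $\pi:X,Y\to X\times Y$ be the pairing. The inverse of $G(X\times Y)\to GX\times GY$ is induced by
\[
\tup{a,e},\tup{b,e'}\mapsto\tup{\tup{\tau_\pi,a,b},e\vee e'}.
\]
All the required equalities are witnessed by joins of the given certificates.

\emph{Points.} Let $\tup{a,e}\in U_X$. The point realized by $a$ involves finitely many indeterminates. By Lemma \ref{lempersist}, at all sufficiently high levels $a$ realizes one fixed point of $\C(1,X)$. Every $x\in\C(1,X)$ arises in this way, from $\tup{\tau_x,e_0}$. Since $\lev$ is surjective, $E_X(u,v)$ is non-empty exactly when $u$ and $v$ give the same point. By Lemma \ref{lempres}(1), $G$ is bijective on points.

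\emph{Exponentials.} Let $h=(X,Y,Y^X)$, and write $b\cdot a:=\tup{\tau_{ev},b,a}$ for the evaluation $ev:Y^X,X\to Y$. In the presentation of Lemma \ref{lempres}(2), the comparison map $G(Y^X)\to GY^{GX}$ sends $u=\tup{b,e}$ to a tracking pair whose first component is
\[
r_u:\tup{a,e'}\mapsto\tup{b\cdot a,\ e\vee e'}.
\]
As $\RT(\A)$ is a topos, it suffices to verify the two conditions of Lemma \ref{lempres}(3).

\emph{The comparison map is monic.} Let $u=\tup{b,e}$ and $v=\tup{b',e'}$ be in $U_{Y^X}$, and suppose that $tz\in E_Y(r_uz,r_vz)$ for all $z\in U_X$. By Lemma \ref{lemcert},
\[
d:=(e\vee e')\vee\tup{j_X,\lambda^*m.t\hat m}
\]
is a certificate. At the level $\alpha=\lev(d)$, the elements $b$ and $b'$ realize maps $g$ and $g'$ of $\C_\alpha$, and $b\cdot m\equiv_\alpha b'\cdot m$ for every live $m\in K_X$. The points $\theta_\alpha\rho(m)$ exhaust $|X|_\alpha$, so $g=g'$. Hence $d\in E_{Y^X}(u,v)$, and $d$ was found uniformly.

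\emph{The comparison map is epic.} Let $(r,s)$ be a tracking pair from $(U_X,E_X)$ to $(U_Y,E_Y)$. Put $r':=\lambda^*m.\fst(r\hat m)$. For $z=\tup{a,e}\in U_X$ put
\[
d(z):=\tup{j_\nu,\ a,\ \lambda^*m.s\,z\,\hat m\,e}.
\]
By (N1), $e\in E_X(z,\widehat{\nu(a)})$. So the only successor of $d(z)$ lies in $E_Y(rz,r\widehat{\nu(a)})$. It follows that $d(z)$ is a certificate and that
\begin{equation}\label{eqd}
\fst(rz)\equiv_{\lev(d(z))}r'\,\nu(a).
\end{equation}
Therefore $e^\dagger:=\tup{j_X,\lambda^*m.d(\hat m)}$ is a certificate too. Let $\alpha$ be its level.

By (\ref{eqd}), $r'm\equiv_\alpha r'\,\nu(m)$ for every live $m\in K_X$. By (N2), the point that $r'm$ realizes at level $\alpha$ depends only on $\rho(m)$. So Proposition \ref{propgen}(2) applies: $b:=\tup{\tau_h,r'}$ realizes a point of $Y^X$ at level $\alpha$, and
\begin{equation}\label{eqb}
b\cdot m\equiv_\alpha r'm\qquad\text{for every live $m\in K_X$.}
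\end{equation}
Thus $u:=\tup{b,e^\dagger}$ lies in $U_{Y^X}$. Let $z=\tup{a,e}\in U_X$. At the level of $(e\vee e^\dagger)\vee d(z)$, the relations (N1), (\ref{eqb}) and (\ref{eqd}) give
\[
b\cdot a\ \equiv\ b\cdot\nu(a)\ \equiv\ r'\,\nu(a)\ \equiv\ \fst(rz).
\]
So the element $t$ that computes $z\mapsto(e\vee e^\dagger)\vee d(z)$ satisfies $tz\in E_Y(r_uz,rz)$. The expressions for $u$ and $t$ involve only pairing, projections, abstraction, $r$, $s$ and fixed elements. In particular they never evaluate $\nu$, $\rho$ or $\lev$. Hence $u$ and $t$ are found uniformly from $(r,s)$.
\end{proof}

\begin{cor}
Let $T$ be a countable simply typed $\beta\eta$-theory with finite products, in which every type has a closed term. Then $T$ has a model in the effective topos in which every map between the interpretations of two types is denoted by a term, and this term is unique up to equality in $T$.
\end{cor}

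\begin{proof}
Apply Theorem \ref{thmrt} to the syntactic CCC of $T$.
\end{proof}

This covers G\"odel's T and PCF, with their conversion rules or with any further equations. Theorem \ref{thmrt} and Corollary \ref{corccc} also give the following.

\begin{cor}
Up to equivalence, $\RT(\A)$ has the same countable full sub-CCCs for all nontrivial PCAs $\A$. The same is true of $\Mod(\A)$. \qed
\end{cor}

\begin{rem}
One cannot ask in addition that natural numbers objects be preserved. A countable CCC may contain a non-recursive function on its natural numbers, while the effective topos does not.
\end{rem}

\section{Related work}\label{secrel}

The classes of planar algebras, the algebras $\LPc$ and $\LB$, and the closed structures on their assemblies are due to Tomita \cite{tomita}. The necessary conditions in that paper recover combinators from a structure on the whole of $\Asm(\A)$. Frey \cite{frey} characterizes which categories are realizability toposes or categories of partitioned assemblies. Our theorems concern the full subcategories instead.

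The closest earlier result that we know is by Breazu-Tannen and Coquand \cite{btc}. They embed any simply typed lambda model fully and faithfully in a model of polymorphism, obtained by an extensional collapse. Their target depends on the given model, as ours does in Theorem \ref{thmten}. In Corollary \ref{corccc} the PCA is arbitrary and fixed in advance, and Theorem \ref{thmrt} needs no extensionality. Marz, Rohr and Streicher \cite{mrs} obtain exact models of PCF, and Abramsky and Lenisa \cite{lenisa} obtain full completeness for ML types, in each case over a specially chosen algebra. Longley \cite{ubiquity} shows that over the standard natural numbers, a wide range of models give one of just three total type structures. Corollary \ref{corccc} shows how much depends on that choice of base object.

Scott's representation theorem \cite{scott} builds a CCC from a model of the untyped lambda calculus, and Nester \cite{nester} proves a planar version. Kuzmin, Nester, Reimaa and Speight \cite{knrs} characterize the operads of computable maps of combinatory complete applicative systems in an ambient multicategory. In these results the ambient category varies with the structure that is represented.

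Several ingredients of our proofs are classical. Proposition \ref{propgen} uses the finite extension method \cite{kp}, and Lemma \ref{lemcert} is a transfinite form of the construction of an immune set. Eliminating unwanted maps to obtain full embeddings is the theme of \cite{pt}. Reading a function as syntax by applying it to a fresh variable comes from normalization by evaluation \cite{bs}, and the quantifier in (V3) is modeled on the freshness quantifier of \cite{gp}. In those two settings the functions treat fresh variables uniformly by assumption or by construction. Elements of a PCA need not do so, and Lemma \ref{lemmain} derives the uniformity from genericity.

\section{Conclusion}\label{seccon}

In Section \ref{secgen} we constructed generic realizers over every nontrivial PCA and over three substructural term algebras. In Sections \ref{secmod} and \ref{secrt} we characterized the closed structures that occur as full subcategories of modest sets, assemblies and realizability toposes, as listed in Table \ref{tab}. Three problems remain.

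First, our planar construction uses a term $c$ that does not react with its arguments. We do not know whether Theorem \ref{thmmod} holds for the planar lambda calculus without constants.

Second, in a concrete braided monoidal category the double braiding is the identity, since it fixes all pairs of points. So our results do not supply the braided realizability models asked for in \cite{tomita}. A substructural analogue of Section \ref{secrt} would be a natural place to look for them.

Third, our embeddings are not effective. For a recursively presented theory, it would be interesting to know how simple the realizers of a full and faithful model can be.

\end{document}
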